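\documentclass[12pt]{article}
\usepackage{a4}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bg}{\mathfrak b}
\newcommand{\A}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\def\C{\mathbb C}
\def\R{\mathbb R}

\begin{document}
\title{Poisson actions and integrable systems\\ that admit no quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{sloppy}

\begin{abstract}
We give a negative solution to the general problem of equivariant
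quantization. For every split semisimple Lie group with the standard
Poisson-Lie structure, we construct a Poisson action with finitely many
orbits that is not the classical limit of any module algebra over the
Drinfeld-Jimbo quantum group. The star product and the action may both be
deformed arbitrarily. There is also a polynomial example on an affine space,
where the Lie algebra acts transitively outside a hypersurface. Thus in the
conjecture of Karolinsky, Stolin, and Tarasov, transitivity cannot be
weakened to generic transitivity. The same method gives a polynomial
integrable system with two degrees of freedom whose Hamiltonians have no
commuting quantizations.
\smallskip

\noindent{\bf Mathematics Subject Classifications (2020).} 17B37, 53D17,
53D55, 37J35.
\smallskip

\noindent{\bf Key words:} quantized universal enveloping algebra, Poisson
action, equivariant quantization, quantum moment map, integrable system.
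\end{abstract}

\section{Introduction}

Every Poisson manifold can be quantized \cite{Konts}, and so can every Lie
bialgebra \cite{EK1}. The problem of equivariant quantization asks whether
the two can be quantized together. Given a Poisson action of a Lie bialgebra
$\g$ on $Y$, one looks for a module algebra over the quantized enveloping
algebra of $\g$ whose classical limit is the algebra of functions on $Y$.

The answer is known to be positive in many cases. These include symplectic
actions of compact groups \cite{Fed}, the spaces attached to Manin quadruples
\cite{EK2}, the actions with coisotropic stabilizers studied in \cite{LS},
and quotients of simple groups by reductive subgroups of maximal rank
\cite{DO}. Karolinsky, Stolin, and Tarasov \cite{KST} used fusion elements to
quantize explicitly a family of Poisson homogeneous spaces of a semisimple
group. They conjectured that a quantization exists whenever $Y$ is an affine
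open subset of a Poisson homogeneous variety \cite[Conjecture~1]{KST}. In that
setting only the Lie algebra acts on $Y$, and it acts transitively.

The negative results known to us are of two kinds. Either the symmetry is
infinite dimensional, as in the Groenewold-van Hove theorem, which provides
the example at the end of \cite{EK2}, or the action is not allowed to be
deformed, as in \cite{ACMP}. For deformed actions of finite dimensional Lie
algebras, obstruction classes were described by Sharygin \cite{Sh}. The
abelian case contains the old question of whether every classical integrable
system has a quantum counterpart. Hietarinta \cite{Hi} found systems that need
quantum corrections. Garay and van Straten \cite{GvS} identified the
obstructions to finding such corrections and proved that they vanish under
additional assumptions. We know of no earlier example in which a finite
dimensional symmetry is destroyed by every quantization.

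The goal of this paper is to construct such examples, including examples for
the quantum groups considered in \cite{KST}. All of them come from the two
polynomials
\begin{equation}\label{eqn-theta-K}
\theta=-\tfrac1{30}\,z(z-2)(z+3)\,p,\qquad K=z^8(z+3)\,p^3
\end{equation}
on the plane with the bracket $\{p,z\}_0=1$. They satisfy $\{\theta,K\}_0=K$.
We obtain three results.

First, this relation has no quantization. As a consequence, the group of
affine transformations $x\mapsto ax+b$, $a>0$, has a Hamiltonian action on a
surface, with finitely many orbits, that cannot be quantized
(Theorem~\ref{thm-surface}).

Second, let $\g$ be any nonzero semisimple Lie algebra with the standard Lie
bialgebra structure. Then $\g$ has a polynomial Poisson action on an affine
space, transitive outside a hypersurface, that cannot be quantized. The split
real group has a Poisson action with finitely many orbits that cannot be
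quantized either (Theorem~\ref{thm-main}).

Third, let $(u,v)$ be another canonical pair. The polynomials $\theta-uv$ and
$uK$ form an integrable system, and no star product and no quantum
corrections make them commute (Theorem~\ref{thm-integrable}).

We do not decide the conjecture of \cite{KST} itself, which concerns
transitive actions. Our results show that its conclusion can fail as soon as
transitivity is lost along a hypersurface.

The idea is as follows. In a suitable coordinate $x$, the functions $\theta$
and $K$ are multiples of $xp_x$ and $x^2p_x^3$. Together with $x$ they
generate the algebra of the Kleinian singularity $A_2$, whose quantizations
depend on the three roots of a cubic polynomial \cite{Ho}. A quantization that
is regular in the variable $x^{1/3}$ has its roots in a progression with step
$1/3$. One that is regular in $x^{1/2}$ has two roots that differ by $1/2$.
That covers impose such fractional parameters is well known, see, e.g.,
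\cite{LMM}. Our $z$-line covers the $x$-line with both kinds of ramification
over $x=0$, and the two conditions are incompatible.

In Section~\ref{Sect-U} we fix the definitions and collect standard facts on
star products. Section~\ref{Sect-surface} contains the basic obstruction and
the example on a surface. In Section~\ref{Sect-main} we induce this example to
semisimple Poisson-Lie groups. Section~\ref{Sect-int} is devoted to the
integrable system.

\section{Algebra $U_\hbar\g$ and star products}\label{Sect-U}

Let $M$ be a smooth real manifold or a complex affine space. We denote by
$F(M)$ the algebra of complex-valued smooth functions, resp.\ of polynomials.
Let $M$ carry a Poisson bracket. A {\it star product} on $M$ is an associative
$\C[[\hbar]]$-bilinear product on $F(M)[[\hbar]]$, with unit $1$, such that
\[
a\star b=ab+O(\hbar),\qquad a\star b-b\star a=\hbar\{a,b\}+O(\hbar^2).
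\]
As usual, we assume that its coefficients are bidifferential operators. On an
affine space this is no restriction. Indeed, by the
Hochschild-Kostant-Rosenberg theorem, polydifferential cochains compute the
Hochschild cohomology of $F(M)$, so every formal deformation is equivalent to
a bidifferential one.

We will use the following standard facts, see \cite{GR}.

\begin{proposition}\label{prop-standard}
Let $M$ be a contractible symplectic manifold. Any two star products on $M$
are isomorphic by a map equal to the identity modulo $\hbar$. The center of a
star product is $\C[[\hbar]]$, and each of its $\C[[\hbar]]$-linear
derivations has the form $\hbar^{-1}\ad a$ with $a\in F(M)[[\hbar]]$.
\end{proposition}

In coordinates with $\{p,z\}=1$, the {\it normally ordered} star product is
\begin{equation}\label{eqn-normal}
a\star b=\sum_{n\geq0}\frac{\hbar^n}{n!}\,\partial_p^na\;\partial_z^nb.
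\end{equation}
It corresponds to the composition of operators under
$\varphi(z)p^n\mapsto\varphi(z)(\hbar\partial_z)^n$. For several canonical
pairs it is defined in the same way.

Let $\g=\n_-\oplus\h\oplus\n_+$ be a split semisimple Lie algebra with simple
roots $\alpha_i$ and Chevalley generators $h_i$, $e_i$, $f_i$. Set
$d_i=(\alpha_i|\alpha_i)/2$, where short roots have square length $2$. The
Drinfeld-Jimbo algebra $U_\hbar\g$ is topologically generated over
$\C[[\hbar]]$ by $\h$ and the elements $e_i$, $f_i$. Set $q=e^\hbar$ and
$k_i=\exp(\hbar d_ih_i)$. The elements of $\h$ commute and are primitive, the
elements $e_i$, $f_i$ have weights $\pm\alpha_i$, and
\begin{gather*}
e_if_j-f_je_i=\delta_{ij}\,\frac{k_i-k_i^{-1}}{q^{d_i}-q^{-d_i}},\\
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i.
\end{gather*}
We will not need the quantum Serre relations.

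An action of $\g$ on $M$ by vector fields is {\it Poisson} for the standard
Lie bialgebra structure if $\h$ preserves the bracket and
\begin{equation}\label{eqn-poisson}
x\{a,b\}=\{xa,b\}+\{a,xb\}+d_i\bigl(h_i(a)\,x(b)-x(a)\,h_i(b)\bigr)
\end{equation}
for $x=e_i,f_i$. A {\it quantization} of such an action is a star product on
$M$ together with a structure of a $U_\hbar\g$-module algebra on
$F(M)[[\hbar]]$ that reduces to the given action modulo $\hbar$. For a Lie
algebra $\mathfrak a$ with zero cobracket the definition is the same, with
$U(\mathfrak a)[[\hbar]]$ in place of $U_\hbar\g$. In this case $\mathfrak a$
has to act by derivations of the star product.

\begin{remark}
In \cite{KST} the parameter $q$ is a variable, and classical limits are taken
by means of forms over the local ring at $q=1$. The $(q-1)$-adic completion of
such a form is a quantization in our sense. Hence our non-existence results
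apply to that setting too.
\end{remark}

\begin{lemma}\label{lem-local}
In any quantization the generators act by series of differential operators.
Hence a quantization on a manifold restricts to every open subset, and a
quantization on $\C^n$ gives one on every open subset of $\R^n$.
\end{lemma}

\begin{proof}
Let a primitive generator act by $\sum\hbar^nx_n$, and assume that
$x_0,\ldots,x_{n-1}$ are differential operators. By the Leibniz rule,
$x_n(ab)-x_n(a)b-ax_n(b)$ is a bidifferential operator, say of order at most
$r$ in each argument near a given point. A function vanishing at this point to
order $2r+2$ is a sum of products of two functions vanishing to order $r+1$.
Hence the value of $x_n(a)$ at the point depends only on the $(2r+1)$-jet of
$a$, and $x_n$ is a differential operator.

It follows that $k_i^{\pm1}$ act by series of differential operators. Now the
same induction applies to $e_i$ and $f_i$. Finally, an identity between
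polydifferential operators that holds for polynomials holds for all smooth
functions.
\end{proof}

\section{Actions on a surface}\label{Sect-surface}

\subsection{Differential operators on a segment}

Set $J=[-3,2]$ and
\[
s=-\frac{z(z-2)(z+3)}{30},\qquad \xi=s\,\partial_z,\qquad
y=\frac{z^5}{(z-2)^3(z+3)^2}.
\]
Since $5(z-2)(z+3)-3z(z+3)-2z(z-2)=-30$, we have $\xi(y)=y$. At the zeros of
$s$,
\begin{equation}\label{eqn-slopes}
s'(-3)=-\tfrac12,\qquad s'(0)=\tfrac15,\qquad s'(2)=-\tfrac13.
\end{equation}

\begin{lemma}\label{lem-key}
Let $D=\xi+a$, where $a$ is a smooth function on $J$. Let $L$ be a
differential operator of order at most $3$ with smooth coefficients on $J$. If
$[D,L]=L$, then $L=0$.
\end{lemma}

\begin{proof}
On each of the intervals $(-3,0)$ and $(0,2)$ the operator $y^{-1}L$ commutes
with $D$. If an operator of order $n$ commutes with $D$, then its leading
coefficient $c$ satisfies $sc'=ns'c$, so $c$ is a constant multiple of $s^n$.
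By induction on $n$, such an operator is a polynomial in $D$. Thus $L=yP_-(D)$
on $(-3,0)$ and $L=yP_+(D)$ on $(0,2)$, where $\deg P_\pm\leq3$.

Since $L$ is smooth at $0$, all coefficients of $y(P_+-P_-)(D)$ have zero
Taylor series there. If $P_+\neq P_-$, the leading coefficient is a nonzero
multiple of $ys^n$ for some $n$, which is impossible. Hence $P_+=P_-=P$.

For any smooth $\varphi$, the function $P(D)\varphi=y^{-1}L\varphi$ vanishes
to order at least $3$ at $z=2$, and to order at least $2$ at $z=-3$. By
\eqref{eqn-slopes},
\[
P(D)(z-2)^j=P\bigl(a(2)-\tfrac j3\bigr)(z-2)^j+O\bigl((z-2)^{j+1}\bigr),
\]
and similarly at $z=-3$. Therefore $P$ vanishes on the two sets
\[
\bigl\{a(2),\ a(2)-\tfrac13,\ a(2)-\tfrac23\bigr\},\qquad
\bigl\{a(-3),\ a(-3)-\tfrac12\bigr\}.
\]
These sets have at most one common element. So $P$ has at least four roots,
and $P=0$.
\end{proof}

\subsection{The Hamiltonian action on the plane}

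Let $\{a,b\}_0=\partial_pa\,\partial_zb-\partial_za\,\partial_pb$. The
polynomials \eqref{eqn-theta-K} can be written as
\begin{equation}\label{eqn-K-y}
\theta=sp,\qquad K=\gamma\,y\,\theta^3,\qquad\gamma=-30^3.
\end{equation}
Since $\{\theta,y\}_0=\xi(y)=y$, we get $\{\theta,K\}_0=K$. In particular, the
Hamiltonian vector fields of $\theta$ and $K$ are independent exactly where
$K\neq0$. Set $I=(-4,3)$.

\begin{proposition}\label{prop-plane}
Let $K'$ be a smooth function on $I\times\R$ such that $\{\theta,K'\}_0=K'$
and $K'=K+O(p^4)$. Then no star product on $(I\times\R,\{\,,\,\}_0)$ has
derivations $\delta_1$, $\delta_2$ such that
\[
\delta_1=\{\theta,\cdot\,\}_0+O(\hbar),\qquad
\delta_2=\{K',\cdot\,\}_0+O(\hbar),\qquad[\delta_1,\delta_2]=\delta_2.
\]
\end{proposition}

\begin{proof}
Assume the contrary. By Proposition~\ref{prop-standard} we may take the
product \eqref{eqn-normal} and write $\delta_1=\hbar^{-1}\ad\widehat\theta$,
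$\delta_2=\hbar^{-1}\ad\widehat K$, where $\widehat\theta=\theta+O(\hbar)$ and
$\widehat K=K'+O(\hbar)$. The element
$\hbar^{-1}[\widehat\theta,\widehat K]-\widehat K$ is central and divisible by
$\hbar$. After adding it to $\widehat K$, we have
$[\widehat\theta,\widehat K]=\hbar\widehat K$.

The formula
\[
\rho(a)=\sum_{n\geq0}\frac{\hbar^n}{n!}\,(\partial_p^na)(z,0)\,\partial_z^n
\]
defines a homomorphism from our algebra to the algebra of series in $\hbar$ of
differential operators on $J$. We have
$\rho(\widehat\theta)=\hbar D+O(\hbar^2)$, with $D$ as in Lemma~\ref{lem-key}.
Also $\rho(\widehat K)=\sum\hbar^nL_n$, where $L_n$ has order at most $n$.

The coefficient of $\partial_z^3$ in $L_3$ is $z^8(z+3)$, so the first nonzero
$L_n$ has $n\leq3$. The lowest term of the commutation relation gives
$[D,L_n]=L_n$. This contradicts Lemma~\ref{lem-key}.
\end{proof}

\begin{remark}
The obstruction is global. The operator
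$\gamma y\,\xi(\xi+\frac13)(\xi+\frac23)$ is regular for $z\neq-3$, and the
operator $\gamma y\,\xi^2(\xi+\frac12)$ is regular for $z\neq2$. Both have
symbol $K$ and satisfy $[\xi,L]=L$. So the action can be quantized once either
of these two lines is removed.
\end{remark}

\subsection{Completing the flows}

The vector fields above are not complete. We now enlarge $I\times\R$ to obtain
an action of the group $B_1$ of maps $x\mapsto ax+b$, $a>0$.

\begin{theorem}\label{thm-surface}
There is a connected real analytic symplectic surface $S$ with a Hamiltonian
action of $B_1$ that has finitely many orbits and admits no quantization. It
contains $I\times\R$ as an open subset, and there the moment map is
$(\theta,K)$.
\end{theorem}

\begin{proof}
Consider the analytic functions
\begin{gather*}
z_1=(z-2)\bigl(z^{-5}(z+3)^2\bigr)^{1/3}\quad\text{on }(0,3),\\
z_2=(z+3)\bigl(z^{-5}(z-2)^3\bigr)^{1/2}\quad\text{on }(-4,0).
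\end{gather*}
We have $y=z_1^{-3}$, resp.\ $y=z_2^{-2}$. Hence $\xi(z_1)=-z_1/3$ and
$\xi(z_2)=-z_2/2$. It follows that $z_1$ and $z_2$ are coordinates, with
ranges $(-\infty,c_1)$ and $(c_2,\infty)$ for some $c_2<0<c_1$. Attach rays to
the two ends of $I$ so that both coordinates run through all of $\R$. We get
an analytic manifold $Q\simeq\R$, on which $\xi$ is complete.

By \eqref{eqn-K-y}, the functions $\theta$ and $K$ extend analytically to
$T^*Q$. In the two canonical charts $(z_i,p_i)\in\R^2$ they are
\[
\theta=-\tfrac13z_1p_1,\quad K=10^3p_1^3,\qquad\text{and}\qquad
\theta=-\tfrac12z_2p_2,\quad K=15^3z_2p_2^3.
\]
The complement of these charts is the fiber $z=0$.

On each half-plane $\pm p_2>0$ set $w=\theta/K=-(2\cdot15^3p_2^2)^{-1}$. Then
$\{w,K\}_0=1$, and $(K,w)$ identifies the half-plane with
$\R\times(-\infty,0)$. Let $W_\pm$ be two planes with coordinates $(K,w)$ and
with $\theta=Kw$. Glue them to $T^*Q$ by these identifications, and call the
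result $S$. If a sequence in the overlap converges in $W_\pm$ to a point with
$w=0$, then $|p_2|\to\infty$ and $z_2\to0$, so the sequence has no limit in
$T^*Q$. Hence $S$ is Hausdorff.

The vector field of $\theta$ is complete on $T^*Q$ and on $W_\pm$. The vector
field of $K$ is complete on the first chart and on $W_\pm$. It vanishes on the
rest of $S$, which consists of the fiber $z=0$ and the line $p_2=0$. So both
fields are complete on $S$. Since $B_1$ is simply connected, they integrate to
an action of $B_1$ \cite{Pa}.

There are five orbits in the first chart, three in each of $W_\pm$, and three
on each of the two remaining lines. By Lemma~\ref{lem-local} and
Proposition~\ref{prop-plane}, the action has no quantization.
\end{proof}

\section{Actions of the standard Poisson-Lie groups}\label{Sect-main}

\subsection{Induced spaces}

Let $\g\neq0$ be a split real semisimple Lie algebra, and $G$ a connected Lie
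group with Lie algebra $\g$. We equip $G$ with the standard Poisson-Lie
structure $\pi_G$, normalized so that its Poisson actions are described by
\eqref{eqn-poisson}. Let $B$ and $N_-$ be the connected subgroups with Lie
algebras $\bg=\h\oplus\n_+$ and $\n_-$. They are closed and simply connected,
and $B$ is a Poisson subgroup. Fix a simple root $\alpha=\alpha_i$ with
$d_i=1$, and write $h$, $e$, $f$, $k$ for $h_i$, $e_i$, $f_i$, $k_i$.

On the surface $S$ consider
\begin{equation}\label{eqn-new-bracket}
\{a,b\}=(1-2\theta)\{a,b\}_0,\qquad h_0=2\{\theta,\cdot\,\}_0,\qquad
e_0=\{K,\cdot\,\}_0.
\end{equation}
The new bracket is Poisson because $\dim S=2$. Let $x\in\h$ act on $S$ by
$\frac12\alpha(x)h_0$, let $e$ act by $e_0$, and let the other generators of
$\n_+$ act by zero. By Theorem~\ref{thm-surface} this defines an action of $B$
with finitely many orbits.

\begin{lemma}
This action is Poisson for the bracket \eqref{eqn-new-bracket}.
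\end{lemma}

\begin{proof}
The field $h_0$ preserves both $\theta$ and $\{\,,\,\}_0$. Since
$e_0(1-2\theta)=2K$, we have
\[
e_0\{a,b\}-\{e_0a,b\}-\{a,e_0b\}=2K\{a,b\}_0.
\]
On a surface, $h_0(a)e_0(b)-e_0(a)h_0(b)=2\{\theta,K\}_0\{a,b\}_0$, and this
also equals $2K\{a,b\}_0$. This proves \eqref{eqn-poisson} for $e$. For the
other generators of $\n_+$ both sides vanish.
\end{proof}

Set $X=G\times_BS$. Recall the standard induction procedure, see, e.g.,
\cite{LM}. If a closed Poisson subgroup $B$ has a Poisson action on $S$, then
the product Poisson structure on $G\times S$ descends to $G\times_BS$, the
action of $G$ is Poisson, and the fiber $S$ over the base point is a Poisson
submanifold. The $G$-orbits in $X$ correspond to the $B$-orbits in $S$, so
there are finitely many of them.

The manifold $X$ contains the open subset $N_-\times I\times\R$. At a point
$(n,z,p)$ of this subset, the vector field of $x\in\g$ is obtained by
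decomposing $\Ad_{n^{-1}}x$ along $\n_-\oplus\bg$ and letting the second
component act on $(z,p)$. The Poisson bivector is the sum of the bivector
\eqref{eqn-new-bracket} and the image of $\pi_G(n)$ under the same
decomposition. All these expressions are polynomial in $z$, $p$, and the
exponential coordinates on $N_-$.

Hence the same formulas define a Poisson structure and a Poisson action of
$\g\otimes\C$ on the complex affine space
\[
Y=(\n_-\otimes\C)\times\C^2.
\]
The required identities hold because they hold on a Zariski dense subset. The
action is transitive, that is, its vector fields span the tangent space,
wherever $K\neq0$.

\begin{theorem}\label{thm-main}
Neither the Poisson $G$-manifold $X$, which has finitely many orbits, nor the
affine space $Y$, on which the action is transitive outside a hypersurface,
admits a quantization by a $U_\hbar\g$-module algebra.
\end{theorem}

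Set $\Omega=\{(z,p)\in I\times\R\mid2\theta<1\}$. By Lemma~\ref{lem-local}, it
is enough to show that the action on $N_-\times\Omega$ has no quantization. We
do this in the next two subsections.

\subsection{Rank one case}

Let $Z=\exp(\R f)\times\Omega$. It is stable under $h$, $e$, $f$. It is a
Poisson submanifold of $N_-\times\Omega$, because the connected subgroup with
Lie algebra $\bg\oplus\R f$ is a Poisson subgroup of $G$.

Parametrize the first factor by $\exp(-tf)$, so that $f=\partial_t$. The
commutation relations with $f$ and the condition \eqref{eqn-poisson} for $f$
determine the action and the bracket from their values at $t=0$. We get
\begin{equation}\label{eqn-Z}
h=2t\partial_t+h_0,\qquad e=-t^2\partial_t-th_0+e_0,\qquad
\{t,a\}=-t\,h_0(a)
\end{equation}
for $a\in F(\Omega)$. The bracket of two elements of $F(\Omega)$ is given by
\eqref{eqn-new-bracket}. For $\g=\mathfrak{sl}_2$ these formulas describe the
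whole space $Y=\C^3$.

We will need Darboux coordinates on $\Omega$. Set
\[
\Lambda=-\tfrac12\log(1-2\theta),\qquad
\widetilde p=\Lambda/s=p\,\Lambda/\theta=p+O(p^2).
\]
The function $\widetilde p$ is smooth, and $(z,\widetilde p)$ is a
diffeomorphism $\Omega\to I\times\R$. Moreover,
\begin{equation}\label{eqn-darboux}
\begin{gathered}
\{\widetilde p,z\}=1,\qquad\Lambda=s\widetilde p,\qquad
K=z^8(z+3)\widetilde p^{\,3}+O(\widetilde p^{\,4}),\\
\{\Lambda,\cdot\,\}=\{\theta,\cdot\,\}_0=\tfrac12h_0,\qquad\{\Lambda,K\}=K.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop-rank-one}
The action on $Z$ has no quantization by a $U_\hbar\mathfrak{sl}_2$-module
algebra.
\end{proposition}

\begin{proof}
Let $\A$ be such a module algebra. In this proof we write the star product as
juxtaposition. Thus $h$ is a derivation of $\A$, and
\[
e(ab)=e(a)b+k(a)e(b),\qquad f(ab)=f(a)k^{-1}(b)+af(b).
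\]
Hence $\Bc=\Ker f$ is a subalgebra stable under $h$.

Since $f=\partial_t+O(\hbar)$, the equation $f(a)=b$ has a unique solution
with given $a|_{t=0}$, found by successive integrations in $t$. For $b=0$ the
coefficients of the solution are obtained from $a|_{t=0}$ by differential
operators on $\Omega$ that depend smoothly on $t$. Therefore restriction to
$t=0$ identifies $\Bc$ with a star product on the contractible symplectic
surface $\Omega$, and Proposition~\ref{prop-standard} applies to $\Bc$.

In particular, $h|_\Bc=2\hbar^{-1}\ad\widehat\Lambda$ with
$\widehat\Lambda=\Lambda+O(\hbar)$. Let $\kappa\in\Bc$ be the star exponential
of $2\widehat\Lambda$. This is the value at $\tau=1$ of the solution of
$\kappa'(\tau)=2\widehat\Lambda\kappa(\tau)$, $\kappa(0)=1$, which exists and
is unique order by order in $\hbar$. Then
\[
\kappa=(1-2\theta)^{-1}+O(\hbar),\qquad h(\kappa)=0,\qquad
k(a)=\kappa a\kappa^{-1}\quad\text{for }a\in\Bc.
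\]

\begin{lemma}\label{lem-T}
There is an element $T=t+O(\hbar)$ of $\A$ such that $f(T)=1$, $h(T)=2T$, and
$Ta=k^{-1}(a)T$ for all $a\in\Bc$.
\end{lemma}

\begin{proof}
Choose $T_0=t+O(\hbar)$ with $f(T_0)=1$. For $a\in\Bc$ we have
\[
[\kappa T_0,a]=\kappa\bigl(T_0a-k^{-1}(a)T_0\bigr).
\]
The operator $f$ sends both $T_0a$ and $k^{-1}(a)T_0$ to $k^{-1}(a)$, so this
commutator lies in $\Bc$. It is divisible by $\hbar^2$, since
$\{t,a\}+th_0(a)=0$ by \eqref{eqn-Z}. Thus $\ad(\kappa T_0)$ is a derivation
of $\Bc$ divisible by $\hbar^2$, and it equals $\ad c$ for some
$c\in\hbar\Bc$.

The element $C=\kappa T_0-c$ commutes with $\Bc$, and $f(C)=\kappa$. From
$fh=(h+2)f$ and $h(\kappa)=0$ we see that $h(C)-2C$ lies in $\Bc$. It commutes
with $\Bc$ and vanishes modulo $\hbar$, so it belongs to $\hbar\C[[\hbar]]$.
After adding one half of this constant to $C$, we have $h(C)=2C$. Now take
$T=\kappa^{-1}C$.
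\end{proof}

For $a\in\Bc$ set
\[
E(a)=e(a)+T\,\frac{k^2(a)-a}{q-q^{-1}}.
\]
We have $fe(a)=-(k-k^{-1})(a)/(q-q^{-1})$, and $f(Tb)=k^{-1}(b)$ for
$b\in\Bc$. Hence $fE(a)=0$, that is, $E$ maps $\Bc$ to itself. By
Lemma~\ref{lem-T} we have $Tk^2(a)=k(a)T$, and so
\[
T\bigl(k^2(ab)-ab\bigr)=T\bigl(k^2(a)-a\bigr)b+k(a)\,T\bigl(k^2(b)-b\bigr).
\]
It follows that $E(ab)=E(a)b+k(a)E(b)$. Also $[h,E]=2E$, because $h(T)=2T$.
Finally, $E=e_0+O(\hbar)$ by \eqref{eqn-Z}.

Therefore $\delta_1=\frac12h$ and $\delta_2\colon a\mapsto\kappa^{-1}E(a)$ are
derivations of $\Bc$ with $[\delta_1,\delta_2]=\delta_2$. Modulo $\hbar$ they
equal $\{\Lambda,\cdot\,\}$ and $(1-2\theta)e_0=\{K,\cdot\,\}$. By
\eqref{eqn-darboux}, this contradicts Proposition~\ref{prop-plane} applied in
the coordinates $(z,\widetilde p)$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Assume that the action on $N_-\times\Omega$ has a quantization. We will
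extract from it a quantization of $Z$.

Let $h'\in\h$ be the element on which $\alpha$ vanishes and the other simple
roots equal $1$. In $U_\hbar\g$ it commutes with $h$, $e$, $f$. Let $t_\beta$
be the exponential coordinates on $N_-$, indexed by the positive roots. The
classical action of $h'$ is $\sum\beta(h')\,t_\beta\,\partial/\partial
t_\beta$, and $\beta(h')>0$ for $\beta\neq\alpha$.

Taking Taylor series along $Z$, we get a module algebra structure on
\[
F(Z)[[t_\beta:\beta\neq\alpha]][[\hbar]]
=F(Z)[[\hbar]]\oplus\mathcal I[[\hbar]],
\]
where $\mathcal I$ is the ideal generated by the $t_\beta$ with
$\beta\neq\alpha$. Write the quantum action of $h'$ as a block matrix
$(A_{ij})_{i,j=0,1}$ for this decomposition. The block $A_{11}$ is invertible,
and the other three blocks are divisible by $\hbar$. The graph of a map
$\sigma\colon F(Z)[[\hbar]]\to\hbar\,\mathcal I[[\hbar]]$ is stable under $h'$
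iff
\[
\sigma=A_{11}^{-1}(\sigma A_{00}+\sigma A_{01}\sigma-A_{10}).
\]
This equation has a unique solution, found by iteration. The coefficient in
$\sigma$ of each monomial in $\hbar$ and the $t_\beta$ is a differential
operator on $Z$.

Let $\A$ be the graph of this solution. The operator $h'$ is divisible by
$\hbar$ on $\A$ and invertible on the quotient by $\A$. Hence $\A$ consists of
all elements $a$ such that $(h')^na\to0$ in the $\hbar$-adic topology. Since
$h'$ is a derivation commuting with $h$, $e$, $f$, the space $\A$ is a
subalgebra stable under $h$, $e$, $f$.

Restriction to the Poisson submanifold $Z$ identifies $\A$ with a quantization
of the action of $\mathfrak{sl}_2$ on $Z$. This contradicts
Proposition~\ref{prop-rank-one}.
\end{proof}

\section{Application to integrable systems}\label{Sect-int}

Consider the four-dimensional space with canonical coordinates
$\{p,z\}=\{v,u\}=1$. Set $N=uv$ and
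\[
H_1=\theta-N=-\tfrac1{30}\,z(z-2)(z+3)\,p-uv,\qquad
H_2=uK=uz^8(z+3)\,p^3.
\]
These polynomials are functionally independent, and $\{H_1,H_2\}=0$. So they
form a Liouville integrable system.

\begin{theorem}\label{thm-integrable}
Take any star product on $\R^4$ or $\C^4$, and any series
$\widehat H_1=H_1+O(\hbar)$, $\widehat H_2=H_2+O(\hbar)$. Then
$[\widehat H_1,\widehat H_2]\notin\C[[\hbar]]$. In particular, $\widehat H_1$
and $\widehat H_2$ never commute.
\end{theorem}

The proof reduces the quantum corrections to homogeneous ones, to which
Lemma~\ref{lem-key} applies. For a smooth function $\varphi$ on $J$, we say
that $\varphi(z)\,p^iv^ju^l$ has {\it degree} $i+j$ and {\it weight} $l-j$. A
{\it symbol of type} $(d,m)$ is a sum of such terms of degree $d$ and weight
$m$. For $d<0$ it is zero.

\begin{lemma}\label{lem-cocycle}
Let $m\geq0$ and $d<2m$. Let $a$ and $b$ be symbols of types $(d,m)$ and
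$(d+2,m+1)$ such that $\{H_1,b\}=\{H_2,a\}$. Then $a=\{H_1,\chi\}$ and
$b=\{H_2,\chi\}$ for some symbol $\chi$ of type $(d,m)$.
\end{lemma}

\begin{proof}
We use $z$, $u$, $\theta$, $N$ as variables. Consider the expressions
\begin{equation}\label{eqn-chi}
\chi=u^m\sum_{i=0}^d\varphi_i(z)\,\theta^iN^{d-i},
\end{equation}
where the $\varphi_i$ may have poles at the zeros of $s$. By this we mean that
$s^n\varphi_i$ is smooth on $J$ for some $n$. Such an expression is a symbol
iff the poles of each $\varphi_i$ have order at most $i$.

The operator $\{H_1,\cdot\,\}$ replaces $\varphi_i$ by $(\xi-m)\varphi_i$. We
also have $\{\theta,\chi\}=\{H_1,\chi\}+m\chi$ and
$\{uy,\chi\}=-uy\,(\partial_\theta+\partial_N)\chi$. Since
$H_2=\gamma uy\theta^3$, it follows that
\begin{equation}\label{eqn-H2}
\{H_2,\chi\}=\gamma uy\theta^2\bigl(3\{H_1,\chi\}+R\chi\bigr),\qquad
R=3m-\theta(\partial_\theta+\partial_N).
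\end{equation}

By \eqref{eqn-H2}, the expression $\{H_1,b\}=\{H_2,a\}$ is divisible by
$\theta^2$. So the coefficients of $\theta^0$ and $\theta^1$ in $b$ satisfy
$\xi(\psi)=(m+1)\psi$. On each of $(-3,0)$ and $(0,2)$ they are constant
multiples of $y^{m+1}$. They have at most simple poles, whereas $y^{m+1}$ has
poles of order at least $2$ at both ends of $J$. Hence these two coefficients
vanish. If $d<0$, this gives $a=b=0$, and we are done.

Let $d\geq0$, so that $m\geq1$. Write $b=\gamma uy\theta^2\widetilde b$, where
$\widetilde b$ has the form \eqref{eqn-chi}. At the ends of $J$ the
coefficients of $\widetilde b$ have poles of order at most $d$. On forms of
degree $d$ in $\theta$ and $N$, the operator $R$ is triangular with nonzero
eigenvalues $3m-i$, $0\leq i\leq d$. Set $\chi=R^{-1}(\widetilde b-3a)$. Its
coefficients also have poles of order at most $d$ at the ends of $J$.

Set $a'=a-\{H_1,\chi\}$ and $b'=b-\{H_2,\chi\}$. By \eqref{eqn-H2} we have
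$b'=3\gamma uy\theta^2a'$. The Jacobi identity gives $\{H_1,b'\}=\{H_2,a'\}$.
Since $uy\theta^2$ Poisson commutes with $H_1$, this reads
\[
3\{H_1,a'\}=3\{H_1,a'\}+Ra'.
\]
Hence $a'=0$ and $b'=0$.

It remains to check that $\chi$ is a symbol. Assume that its coefficient
$\varphi_i$ has a pole of exact order $n>i$ at a zero $z_0$ of $s$. The
function $(\xi-m)\varphi_i$ is a coefficient of $a$, so its pole has order at
most $i$. This forces $ns'(z_0)+m=0$. By \eqref{eqn-slopes}, the point $z_0$
is an end of $J$, and $n$ equals $2m$ or $3m$. But at the ends we have
$n\leq d<2m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-integrable}]
Assume that $[\widehat H_1,\widehat H_2]\in\C[[\hbar]]$. Restrict everything
to $I\times\R^3$. By Proposition~\ref{prop-standard} we may take the normally
ordered product. Taking Taylor series in $p$, $u$, $v$, we pass to the algebra
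$C^\infty(J)[[p,u,v,\hbar]]$. Write
\[
\widehat H_1=H_1+\sum_{n\geq1}\hbar^na_n,\qquad
\widehat H_2=H_2+\sum_{n\geq1}\hbar^nb_n.
\]

For a symbol $c$ of type $(d,m)$, define the {\it level} of $\hbar^nc$ as
$d+n-\sqrt2\,m$. Levels add under the normally ordered product. Define the
{\it excess} of a term of $\widehat H_i$ as its level minus the level of
$H_i$. Then the component of $\hbar^na_n$ of type $(d,m)$ and the component of
$\hbar^nb_n$ of type $(d+2,m+1)$ have the same excess
\[
d+n-1-\sqrt2\,m.
\]

We claim that all terms of negative excess can be removed by applying an
automorphism and subtracting a constant from $\widehat H_2$. Assume that this
has been done in orders less than $n$. The coefficient of $\hbar^{n+1}$ in
$[\widehat H_1,\widehat H_2]$ is the sum of $\{H_1,b_n\}-\{H_2,a_n\}$ and of
contributions from lower orders. The latter come only from terms of
nonnegative excess. Let $a$ and $b$ be the components of $a_n$ and $b_n$ of
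types $(d,m)$ and $(d+2,m+1)$, where $d\geq-2$ and the excess is negative.
Comparing levels, we find that
\[
\{H_1,b\}-\{H_2,a\}\in\C,\qquad d<\sqrt2\,m.
\]

If $m<0$, then $(d,m)=(-2,-1)$. So $a=0$, and $b$ is a function of $z$ with
$\xi(b)$ constant. Since $s(0)=0$, this constant is zero. Hence $b$ is a
constant, and we subtract $\hbar^nb$ from $\widehat H_2$.

If $m\geq0$, then $\{H_1,b\}-\{H_2,a\}$ has positive weight, so it is zero.
Since $d<2m$, Lemma~\ref{lem-cocycle} gives a symbol $\chi$. Let $\chi_n$ be
the formal sum of these symbols over all such $(d,m)$. The automorphism
$\exp(\hbar^{n-1}\ad\chi_n)$ changes $\widehat H_i$ by
$-\hbar^n\{H_i,\chi_n\}+O(\hbar^{n+1})$. Thus it removes the remaining terms
of negative excess in order $n$. The process converges $\hbar$-adically, and
the claim follows.

Now let $\widehat H_i^0$ be the sum of the terms of $\widehat H_i$ of excess
zero. Since $\sqrt2$ is irrational, these terms have $m=0$ and $d+n=1$. Hence
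$\widehat H_1^0=H_1+\hbar a(z)$, and the coefficient of $\hbar^n$ in
$\widehat H_2^0$ has type $(3-n,1)$. The commutator
$[\widehat H_1^0,\widehat H_2^0]$ is the component of
$[\widehat H_1,\widehat H_2]$ of the lowest possible level, so it is a
constant. It has weight $1$, so it is zero.

Replace $p$ by $\hbar\partial_z$ and $v$ by $\hbar\partial_u$. Then
$\widehat H_1^0$ becomes $\hbar(D-u\partial_u)$, where $D=\xi+a$. The operator
$\widehat H_2^0$ sends a function $\varphi(z)$ to $\hbar^3u\,L\varphi$, where
$L$ is a third order operator on $J$ with leading coefficient $z^8(z+3)$.
Applying the commutator to $\varphi$, we get $(D-1)L=LD$. This contradicts
Lemma~\ref{lem-key}.
\end{proof}

\begin{corollary}
The group $\R^2$ has a real analytic Hamiltonian action on a connected
four-dimensional symplectic manifold that admits no quantization.
\end{corollary}

\begin{proof}
The functions $H_1$ and $H_2$ are defined on $S\times\R^2$, where $S$ carries
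the bracket $\{\,,\,\}_0$. Their flows are complete, because those of $\theta$
and $K$ are complete and the flow of $H_2$ preserves $u$ and $K$. By
Lemma~\ref{lem-local} and Proposition~\ref{prop-standard}, a quantization of
the action would give lifts of $H_1$ and $H_2$ on $I\times\R^3$ with a
constant commutator. The proof of Theorem~\ref{thm-integrable} shows that
there are none.
\end{proof}

Our examples with group actions are real analytic. In the algebraic examples,
as on the open subsets in \cite[Conjecture~1]{KST}, only the Lie algebra acts.
The following question is therefore not settled by our construction.

\begin{question}
Let a connected Poisson affine algebraic group act algebraically on a smooth
affine Poisson variety, and let the action be Poisson. Does this action always
admit a quantization?
\end{question}

\end{sloppy}

\small
\begin{thebibliography}{99}

\bibitem{ACMP} D.~Arnal, J.-C.~Cortet, P.~Molin, and G.~Pinczon,
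{\it Covariance and geometrical invariance in $*$ quantization},
J.~Math.\ Phys.\ {\bf 24} (1983), 276--283.

\bibitem{DO} J.~Donin and V.~Ostapenko,
{\it Equivariant quantization on quotients of simple Lie groups by reductive
subgroups of maximal rank}, arXiv:math/0210188.

\bibitem{EK1} P.~Etingof and D.~Kazhdan,
{\it Quantization of Lie bialgebras, I},
Selecta Math.\ (N.S.) {\bf 2} (1996), 1--41.

\bibitem{EK2} P.~Etingof and D.~Kazhdan,
{\it Quantization of Poisson algebraic groups and Poisson homogeneous spaces},
arXiv:q-alg/9510020.

\bibitem{Fed} B.~Fedosov,
{\it Deformation quantization and index theory},
Akademie Verlag, Berlin, 1996.

\bibitem{GvS} M.~Garay and D.~van Straten,
{\it Classical and quantum integrability},
Mosc.\ Math.~J.\ {\bf 10} (2010), 519--545.

\bibitem{GR} S.~Gutt and J.~Rawnsley,
{\it Equivalence of star products on a symplectic manifold: an introduction to
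Deligne's \v Cech cohomology classes},
J.~Geom.\ Phys.\ {\bf 29} (1999), 347--392.

\bibitem{Hi} J.~Hietarinta,
{\it Classical versus quantum integrability},
J.~Math.\ Phys.\ {\bf 25} (1984), 1833--1840.

\bibitem{Ho} T.~J.~Hodges,
{\it Noncommutative deformations of type-$A$ Kleinian singularities},
J.~Algebra {\bf 161} (1993), 271--290.

\bibitem{KST} E.~Karolinsky, A.~Stolin, and V.~Tarasov,
{\it Equivariant quantization of Poisson homogeneous spaces and Kostant's
problem}, arXiv:0908.0349.

\bibitem{Konts} M.~Kontsevich,
{\it Deformation quantization of Poisson manifolds},
Lett.\ Math.\ Phys.\ {\bf 66} (2003), 157--216.

\bibitem{LS} D.~Li-Bland and P.~\v Severa,
{\it Coherent quantization using coloured surfaces}, arXiv:1510.05615.

\bibitem{LMM} I.~Losev, L.~Mason-Brown, and D.~Matvieievskyi,
{\it Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.

\bibitem{LM} J.-H.~Lu and V.~Mouquin,
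{\it Mixed product Poisson structures associated to Poisson Lie groups and Lie
bialgebras}, Int.\ Math.\ Res.\ Not.\ (2017), no.~19, 5919--5976.

\bibitem{Pa} R.~Palais,
{\it A global formulation of the Lie theory of transformation groups},
Mem.\ Amer.\ Math.\ Soc.\ {\bf 22} (1957).

\bibitem{Sh} G.~Sharygin,
{\it Deformation quantization and the action of Poisson vector fields},
Lobachevskii J.~Math.\ {\bf 38} (2017).

\end{thebibliography}

\end{document}
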